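\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Perturbations of reflectionless Jacobi operators]{Exponentially Decaying Perturbations of Reflectionless Jacobi Operators}
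\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the spectral measures of exponentially decaying and of finite range perturbations of reflectionless Jacobi operators. The essential spectrum may be any essentially closed compact set. For finite exponential rates the background is assumed to be regular in the sense of Stahl and Totik, and we show that the description fails for every background that is not. Regularity is automatic on finite gap, homogeneous and Parreau--Widom sets. The finite gap case answers a question of Kozhan.

For super-exponential perturbations we relate the decay of the coefficients to the order and type of an entire function, and on homogeneous sets we find the exact threshold for uniqueness in the inverse resonance problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Given bounded sequences $a_n>0$ and $b_n\in\bbR$, the Jacobi operator $\cJ=(a_n,b_n)_{n=1}^\infty$ acts on $\ell^2(\{1,2,\dots\})$ by
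\[
(\cJ y)_n=a_ny_{n+1}+b_ny_n+a_{n-1}y_{n-1},\qquad y_0=0 .
\]
Let $d\mu=w(x)\,dx+d\mu_{sc}+d\mu_{pp}$ be its spectral measure for the first basis vector $\delta_1$, and let $m(z)=\int(x-z)^{-1}d\mu(x)$. We write $\cG_{jk}(z)$ for the matrix entries of $(\cJ-z)^{-1}$, and $m_s$ for the $m$-function of $\cJ^{(s)}=(a_{n+s},b_{n+s})_{n=1}^\infty$.

Throughout, $\fre\subset\bbR$ is a nonempty compact set which is \emph{essentially closed}: an open interval that meets $\fre$ meets it in a set of positive Lebesgue measure. Let $\cT_\fre$ be the set of two-sided Jacobi operators $\cJ^\circ=(a_n^\circ,b_n^\circ)_{n\in\bbZ}$ with $\sigma(\cJ^\circ)\subset\fre$ which are reflectionless on $\fre$, that is,
\[
\real\cG^\circ_{nn}(x+i0)=0\quad\text{for a.e. }x\in\fre\text{ and all }n .
\]
For a finite union of intervals this is the isospectral torus. It consists of periodic operators when all the bands have rational harmonic measure. Our subject is the class of $\cJ$ for which there is $\cJ^\circ\in\cT_\fre$ with
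\begin{equation}\tag{$P_R$}
\limsup_{n\to\infty}d_n^{1/2n}\le R^{-1},\qquad d_n:=|a_n-a_n^\circ|+|b_n-b_n^\circ| .
\end{equation}

Let $G$ be the Green function of $\overline{\bbC}\setminus\fre$ with pole at infinity, extended to be subharmonic on $\bbC$. Thus $G(z)=\log(|z|/\capa\fre)+o(1)$ as $z\to\infty$. Put
\[
\cE_R=\{z\in\bbC:G(z)<\log R\},\qquad \cE_\infty=\bbC .
\]
We consider those $R\in(1,\infty]$ for which the open set $\cE_R$ contains $\fre$. All large $R$ qualify, and all $R>1$ do if $\fre$ is regular for the Dirichlet problem. Finally, an operator is called \emph{regular} \cite{ST} if $(a_1\cdots a_n)^{1/n}\to\capa\fre$.

\subsection{Results overview}
Kozhan \cite{K1} characterized the spectral measures of $(P_R)$ when $\fre$ is the spectrum of a periodic operator with all gaps open. He left the cases of closed gaps and of general finite gap sets as an open problem.

Our main result, Theorem~\ref{main}, treats every set $\fre$ as above. It gives an explicit condition $(S_R)$ on $\mu$, whose main part is
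\begin{equation}\label{intro}
w(x)=\frac1{2\pi\,a(x)\,|g(x+i0)|}\quad\text{on }\fre .
\end{equation}
Here $a$ is holomorphic in $\cE_R$ and $g$ is the Cauchy transform of a reflectionless probability measure on $\fre$. The condition $(S_R)$ always implies $(P_R)$. For a given background $\cJ^\circ$, the converse holds for all $R$ and all perturbations if and only if $\cJ^\circ$ is regular. In particular, $(P_R)$ and $(S_R)$ are equivalent whenever the equilibrium measure of $\fre$ is absolutely continuous. This covers all finite gap sets, all homogeneous sets, and all Dirichlet-regular Parreau--Widom sets. On the latter, the operators in $\cT_\fre$ need not even be almost periodic \cite{VY}. For $R=\infty$, and for finite range perturbations (Theorem~\ref{finite}), no regularity is needed.

For regular operators in $(P_\infty)$, Theorem~\ref{type} gives, for every $\rho>0$,
\[
\limsup_{n\to\infty}2n\,d_n^{\rho/2n}=e\rho\,(\capa\fre)^\rho\,\limsup_{t\to\infty}t^{-\rho}\log\max_{|z|=t}|a(z)| .
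\]
It follows (Theorem~\ref{resonance}) that on a homogeneous set the eigenvalues and resonances determine $\cJ$ within the class $d_n^{1/2n}=o(1/n)$, and that $o$ cannot be replaced by $O$.

Section~\ref{sPrelim} collects the tools. In Section~\ref{sSpectral} we state the main theorem and translate $(S_R)$ into a property $(M_R)$ of a $2\times2$ matrix function. Section~\ref{sMatrix} relates $(M_R)$ to $(P_R)$. Sections~\ref{sGB} and~\ref{sRes} deal with faster decay and with resonances.

\subsection{Historical discussion}
For one interval, exponentially decaying perturbations were studied by Geronimo \cite{Ger} and Damanik--Simon \cite{DS}. Geronimo--Iliev \cite{GI} work on the finer scale of Beurling weights, which we do not consider. The closest results to ours are Kozhan's \cite{K1,K2}. They rest on the Damanik--Killip--Simon formula \cite{DKS}, and hence on periodicity. In \cite{K3} he settled the finite range case for all finite gap sets by another method. For sets with infinitely many gaps, Peherstorfer--Yuditskii \cite{PY} proved convergence to $\cT_\fre$, without a rate, for Szeg\H{o} class measures on homogeneous sets; see \cite{Chr} for Szeg\H{o}'s theorem on Parreau--Widom sets.

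Our inverse argument uses a Riemann--Hilbert problem with a small jump, a technique that goes back to \cite{FIK,DZ}. For analytic weights see \cite{MMS} on the circle, and \cite{BT} and its references on several intervals. In that literature one compares with an explicit model solution. We use no model: the jump is built from the Weyl solution of $\cJ$ itself, and the solution of the problem produces $\cJ^\circ$. The action of holomorphic $SL_2$-valued functions on Weyl functions, and the fact that it preserves reflectionlessness, appear in Remling's work on Toda maps \cite{Rem}. Lemma~\ref{factor} is a local relative of the factorization of generalized Nevanlinna functions \cite{DLLS}. We do not address the stability theorem of \cite{K1}.

\section{Preliminaries}\label{sPrelim}

The letter $K$ denotes constants independent of $n$. A scalar or matrix function is \emph{real} if $F(\bar z)=\overline{F(z)}$ entrywise. Domains of real functions are symmetric about $\bbR$.

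\subsection{Cauchy transforms}
Write $\cC\Sigma(z)=\int(x-z)^{-1}d\Sigma(x)$. Measures are finite and compactly supported, and take scalar or real symmetric matrix values. If $\varphi$ is holomorphic on an open set containing the support of $\Sigma$, then
\begin{equation}\label{mult}
\varphi\,\cC\Sigma-\cC(\varphi\Sigma)\quad\text{is holomorphic on that set.}
\end{equation}
Recall that $-iy\,\cC\Sigma(\lambda+iy)\to\Sigma(\{\lambda\})$ as $y\downarrow0$. We also use Poltoratski's theorem \cite{Pol} (see \cite[Thm 2.1, Prop 2.2]{PR}). If $\mu,\nu\ge0$ are scalar and $f\mu$ is the part of $\nu$ that is absolutely continuous with respect to $\mu$, then
\begin{equation}\label{polt}
\lim_{y\downarrow0}\frac{\cC\nu(x+iy)}{\cC\mu(x+iy)}=f(x)\quad\text{for $\mu_s$-a.e. }x .
\end{equation}
Here $\mu_s$ is the singular part of $\mu$. Bounded terms may be added to the numerator, since $|\cC\mu(x+iy)|\to\infty$ for $\mu_s$-a.e.\ $x$.

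For an open set $U\supset\fre$, let $\cH(U)$ be the class of functions $\cC\Sigma+F_1$ on $U\setminus\fre$, where $\Sigma\ge0$ is supported in $\fre$ and $F_1$ is real, symmetric and holomorphic in $U$. By \eqref{mult}, this class is preserved by $F\mapsto BFB^T$ for real holomorphic $B$. It is also preserved under multiplication by real holomorphic functions that are nonnegative on $\fre$.

Call a real symmetric $F$ \emph{positive at} $\lambda\in\bbR$ if, near $\lambda$, it differs from the Cauchy transform of a nonnegative measure by a holomorphic function. If $F$ is holomorphic in $U\setminus\fre$ and positive at every point of $\fre$, then $F\in\cH(U)$. Indeed, by Stieltjes inversion the local measures agree on overlaps and vanish off $\fre$.

\begin{lemma}\label{divide}
Suppose that $(z-\lambda)^{2l}F(z)$ is positive at $\lambda$ for some integer $l\ge1$, and that $-iyF(\lambda+iy)$ has a nonnegative limit as $y\downarrow0$. Then $F$ is positive at $\lambda$.
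\end{lemma}
\begin{proof}
Take $\lambda=0$. By induction it is enough to treat $l=1$. Write $z^2F=\cC\Sigma+F_1$ near $0$. At $z=iy$ both $z^2F$ and $\imag F_1$ are $O(y)$, so $\int x^{-2}d\Sigma<\infty$. In particular $\Sigma(\{0\})=0$. By \eqref{mult}, $F-\cC(x^{-2}\Sigma)$ is meromorphic at $0$. By the hypothesis its principal part is $-Q/z=\cC(Q\delta_{\{0\}})$ with $Q\ge0$.
\end{proof}

Let $\cK_\fre$ be the set of Cauchy transforms $g$ of probability measures on $\fre$ such that $\real g(x+i0)=0$ a.e.\ on $\fre$. Write $\fre=[\alpha,\beta]\setminus\bigcup_j(\alpha_j,\beta_j)$. By the exponential Herglotz representation (see \cite{Craig,SY}), $\cK_\fre$ consists exactly of the functions
\begin{equation}\label{g}
g(z)=-\frac1{\sqrt{(z-\alpha)(z-\beta)}}\prod_j\frac{z-x_j}{\sqrt{(z-\alpha_j)(z-\beta_j)}},\qquad x_j\in[\alpha_j,\beta_j],
\end{equation}
where each root behaves like $z$ at infinity. Define the measure $\tau_g\ge0$ by
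\[
-1/g(z)=z+\mathrm{const}+\cC\tau_g(z).
\]

\begin{lemma}\label{factor}
Let $h\in\cH(\cE_R)$ be scalar, with $h(x+i0)\in i(0,\infty)$ a.e.\ on $\fre$. Then $h=ag$, where $g\in\cK_\fre$ and $a$ is real, holomorphic in $\cE_R$, and positive a.e.\ on $\fre$.
\end{lemma}
\begin{proof}
Write $h=\cC\nu+\varphi$. Choose nonzero measures $\nu_k\ge0$ with finite support in $\fre$ that converge weakly to $\nu$, and put $h_k=\cC\nu_k+\varphi$. Let $t_1<\dots<t_q$ be the atoms of $\nu_k$. If $[t_i,t_{i+1}]\subset\cE_R$, then $h_k$ runs from $-\infty$ to $+\infty$ on $(t_i,t_{i+1})$, and we let $s_i$ be one of its zeros there. Otherwise choose $s_i\in(t_i,t_{i+1})\setminus\cE_R$. By interlacing,
\[
g_k(z)=-\prod_{i<q}(z-s_i)\Big/\prod_{i\le q}(z-t_i)
\]
is the Cauchy transform of a probability measure on $\fre$. By construction $h_k/g_k$ is holomorphic in $\cE_R$.

Along a subsequence, $g_k$ converges locally uniformly off $\fre$ to the Cauchy transform $g$ of a probability measure on $\fre$. There are $r<R$ arbitrarily close to $R$ such that $\fre\subset\cE_r$ and $g$ has no zero on $\partial\cE_r$. Then $h_k/g_k$ converges uniformly on $\partial\cE_r$, and hence in $\cE_r$ by the maximum principle. The limit $a$ is real and holomorphic in $\cE_R$, and $h=ag$. Taking boundary values shows that $a>0$ and $\real g=0$ a.e.\ on $\fre$.
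\end{proof}

\subsection{Weyl matrices}
If $y$ solves $a_ny_{n+1}+b_ny_n+a_{n-1}y_{n-1}=zy_n$, the vectors $(y_{n+1},a_ny_n)^T$ are propagated by
\[
A_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix},\qquad T_n=A_n\cdots A_1,\qquad\det A_n=1 .
\]
Let $p_n$ be the orthonormal polynomials of $\mu$, and let $\psi_n=\cG_{n1}$. Define $P_n=T_n(1,0)^T$ and $\Psi_n=T_n(m,-1)^T$, so that $\det[\Psi_n,P_n]=1$. For $n\ge1$,
\begin{equation}\label{PPsi}
P_n=\begin{pmatrix}p_n\\a_np_{n-1}\end{pmatrix},\qquad
\Psi_n=\begin{pmatrix}\psi_{n+1}\\a_n\psi_n\end{pmatrix}
=\prod_{j=1}^n(-a_jm_{j-1})\begin{pmatrix}m_n\\-1\end{pmatrix}.
\end{equation}
Consequently, as $z\to\infty$,
\begin{equation}\label{asym}
z^n\Psi_n\to(0,\gamma)^T,\qquad z^{-n}P_n\to(\gamma',0)^T\qquad\text{for some }\gamma,\gamma'\ne0 .
\end{equation}

For column vectors put $\Psi\odot X=\frac12(\Psi X^T+X\Psi^T)$. If $\det[\Psi,X]=1$, this matrix has determinant $-1/4$. It then determines the directions of $\Psi$ and of $X$, because $\Psi X^T=\Psi\odot X+\frac12\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For any scalars $m,h$ set
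\begin{equation}\label{Mmh}
M[m,h]=\begin{pmatrix}m\\-1\end{pmatrix}\odot\left(\begin{pmatrix}1\\0\end{pmatrix}+h\begin{pmatrix}m\\-1\end{pmatrix}\right)
=\begin{pmatrix}m+hm^2&-\frac12-hm\\-\frac12-hm&h\end{pmatrix}.
\end{equation}
Every symmetric matrix with determinant $-1/4$ and nonzero $(2,2)$ entry has this form. Direct computation gives
\begin{equation}\label{imaginary}
\real M[m,h]=0\iff \imag m\neq0\ \text{ and }\ h=\frac i{2\imag m},
\end{equation}
and, for $h\ne0$,
\begin{equation}\label{positive}
S^*(\imag M[m,h])S=\diag(\imag m,\imag m_-),\quad m_-=-\frac1h-m,\quad S=\begin{pmatrix}1&1\\m&-m_-\end{pmatrix}.
\end{equation}
Here $\det S=1/h\ne0$.

Put $N_n=\Psi_n\odot P_n$ and $\Theta=-\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $\cG_{jk}=p_{j-1}\psi_k$ for $j\le k$, we have for $n\ge1$
\begin{equation}\label{N}
\begin{split}
N_n&=\Theta+\begin{pmatrix}\cG_{n+1,n+1}&a_n\cG_{n,n+1}\\a_n\cG_{n,n+1}&a_n^2\cG_{nn}\end{pmatrix}\\
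&=\Theta-\frac1z\begin{pmatrix}1&0\\0&a_n^2\end{pmatrix}-\frac1{z^2}\begin{pmatrix}b_{n+1}&a_n^2\\a_n^2&a_n^2b_n\end{pmatrix}+O(z^{-3}).
\end{split}
\end{equation}
For a two-sided operator $\cJ^\circ$ the same expression in the resolvent entries defines the \emph{Weyl matrix} $M_n^\circ$, $n\in\bbZ$, and the same expansion holds. One has $M_n^\circ=\Psi_n^+\odot\Psi_n^-$, where $\Psi^\pm$ come from the solutions that are $\ell^2$ at $\pm\infty$, with $\det[\Psi^+_n,\Psi^-_n]=1$. Hence
\begin{equation}\label{Mcirc}
M_n^\circ=A_n^\circ M_{n-1}^\circ(A_n^\circ)^T=M[m_n^\circ,(a_n^\circ)^2\cG^\circ_{nn}],
\end{equation}
where $m_n^\circ$ is the $m$-function of the restriction of $\cJ^\circ$ to the sites $>n$. The symbols $T_n^\circ$ and $\Psi_n^\circ$ refer to the \emph{right half} $(a_n^\circ,b_n^\circ)_{n=1}^\infty$.

The $(1,1)$ entry of the recursion in \eqref{Mcirc} expresses the off-diagonal entry of $M^\circ_{n-1}$ through diagonal entries. So $\cJ^\circ$ is reflectionless on $\fre$ if and only if $\real M_n^\circ(x+i0)=0$ a.e.\ on $\fre$ for one, and then every, $n$. By \eqref{imaginary}, the right half of $\cJ^\circ\in\cT_\fre$ has positive spectral density a.e.\ on $\fre$, so its essential spectrum is $\fre$. We recall that a half-line operator with some absolutely continuous spectrum has $\inf a_n>0$ \cite{Dom}.

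\begin{lemma}\label{recognize}
Let $F\in\cH(\bbC)$ satisfy $F(\infty)=\Theta$, $\det F=-1/4$, and $\real F(x+i0)=0$ a.e.\ on $\fre$. Let $n\in\bbZ$. Then $LFL=M_n^\circ$ for some $\cJ^\circ\in\cT_\fre$ and some $L=\diag(t,t^{-1})$ with $t>0$. If $F_{11}\sim-1/z$ at infinity, then $t=1$.
\end{lemma}
\begin{proof}
We have $F=\Theta+\cC\Sigma$ with $\Sigma\ge0$ supported in $\fre$. Almost everywhere on $\fre$ the matrix $\imag F(x+i0)$ has determinant $1/4$, so it is positive definite. After replacing $F$ by $LFL$ we may therefore assume that $F_{11}\sim-1/z$ and $F_{22}\sim-\kappa^2/z$ with $\kappa>0$.

Write $F=M[m_+,F_{22}]$ and $m_-=-1/F_{22}-m_+$. Then $m_+=F_{11}/(\frac12-F_{12})\sim-1/z$ and $m_-\sim z/\kappa^2$. By \eqref{positive}, both $m_\pm$ are Herglotz functions with $\imag m_\pm(x+i0)>0$ a.e.\ on $\fre$. Thus $m_+$ and $-1/(\kappa^2m_-)$ are Cauchy transforms of probability measures with compact infinite support. Place the corresponding Jacobi operators on the sites $n+1,n+2,\dots$ and $n,n-1,\dots$, and join them by $a_n^\circ=\kappa$.

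The Schur complement formula gives $\kappa^2\cG^\circ_{nn}=-1/(m_++m_-)=F_{22}$, so $M_n^\circ=F$ by \eqref{Mcirc}. Hence $\cJ^\circ$ is reflectionless on $\fre$. Its spectrum lies in $\fre$ because the pair $\delta_n,\delta_{n+1}$ is cyclic.
\end{proof}

\subsection{Growth and decay of solutions}

\begin{lemma}\label{growth}
Suppose that $\sigma_{ess}(\cJ)=\fre$ and $\inf a_n>0$. Let $\veps>0$.
\begin{itemize}
\item[(a)] On each closed subset of $\bbC$ disjoint from $\sigma(\cJ)$ we have, uniformly, $\|\Psi_n(z)\|\le Ke^{-n(G(z)-\veps)}$.
\item[(b)] If $\cJ$ is regular and $Z\subset\bbC$ is compact, then $\max_Z\|T_n\|\le Ke^{n(\max_ZG+\veps)}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The set $\sigma(\cJ)\setminus\fre$ is countable, so $G$ is also the Green function of the complement of $\sigma(\cJ)$. Let $q_n$ be a Fekete polynomial of degree $n$ for $\sigma(\cJ)$. Bernstein's lemma \cite[Thm 5.5.7]{Ran} gives $\max_{\sigma(\cJ)}|q_n|\le e^{-n(G(z)-\veps)}|q_n(z)|$ for large $n$, uniformly on our closed set. By orthogonality,
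\[
|\psi_{n+1}(z)|=\left|\frac1{q_n(z)}\int\frac{p_n(x)q_n(x)}{x-z}\,d\mu(x)\right|\le\frac{e^{-n(G(z)-\veps)}}{\dist(z,\sigma(\cJ))}.
\]
Since $e^{G(z)}/\dist(z,\sigma(\cJ))$ is bounded on the set, (a) follows for large $n$. The remaining $n$ are covered by \eqref{asym}.

(b) Regularity implies $\limsup|p_n(z)|^{1/n}\le e^{G(z)}$ for all $z$ \cite[Thm 1.10]{Sim}. The subharmonic functions $\frac1n\log|p_n|$ are locally uniformly bounded above. Hartogs' lemma on the open set $\{G<\max_ZG+\veps/2\}$ gives the required bound for $p_n$. Up to bounded factors, the entries of $T_n$ are orthonormal polynomials of $\cJ$ and of $\cJ^{(1)}$, which is also regular.
\end{proof}

\section{Spectral measures}\label{sSpectral}

The spectral condition is the following.

\begin{itemize}
\item[$(S_R)$] We have $\sigma_{ess}(\cJ)=\fre$. There are $g\in\cK_\fre$ and a real holomorphic function $a$ on $\cE_R$, positive a.e.\ on $\fre$, such that with $h=ag$:
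\begin{itemize}
\item[$(S_a)$] $w(x)=\big(2\pi a(x)|g(x+i0)|\big)^{-1}$ for a.e.\ $x\in\fre$;
\item[$(S_b)$] $a\,\mu_{sc}\le\tau_g$;
\item[$(S_c)$] at each atom $\lambda\in\cE_R$ of $\mu$, the limit $h'(\lambda):=\lim_{y\downarrow0}h(\lambda+iy)/(iy)$ exists in $\bbR$, and
\[
\mu(\{\lambda\})h'(\lambda)=1\ \text{ if }\lambda\notin\fre,\qquad\mu(\{\lambda\})h'(\lambda)\le1\ \text{ if }\lambda\in\fre .
\]
\end{itemize}
\end{itemize}

\begin{theorem}\label{main}
Let $\fre$ be an essentially closed compact set, and let $1<R\le\infty$ with $\fre\subset\cE_R$.
\begin{itemize}
\item[(i)] $(S_R)$ implies $(P_R)$.
\item[(ii)] $(P_R)$ implies $(S_R)$ if $\cJ^\circ$ is regular or $R=\infty$.
\item[(iii)] If $\cJ^\circ\in\cT_\fre$ is not regular, then for all large finite $R$ the operator $(a_n^\circ,b_n^\circ+R^{-2n})_{n=1}^\infty$ satisfies $(P_R)$ but not $(S_R)$.
\item[(iv)] If the equilibrium measure of $\fre$ is absolutely continuous, then every $\cJ^\circ\in\cT_\fre$ is regular, so that $(P_R)\Leftrightarrow(S_R)$.
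\end{itemize}
\end{theorem}

\begin{remarks}
1. For $\lambda\notin\fre$, condition $(S_c)$ says that $\lambda$ is a simple zero of $h$ and has weight $1/h'(\lambda)$. The finitely many eigenvalues outside $\cE_R$, and their weights, are unrestricted.

2. Since $\fre$ is essentially closed, $a$ is nonnegative on $\fre$ and has finitely many zeros there.

3. Singular spectrum on $\fre$ has to be allowed for, since reflectionless measures can have singular components there; see \cite[Thm 1.2]{PR} and \cite{NVY,Li}. It disappears when $\fre$ is \emph{homogeneous}, that is, when $|\fre\cap(x-t,x+t)|\ge ct$ for some $c>0$, all $x\in\fre$ and all $0<t\le1$.
\end{remarks}

\begin{corollary}\label{homog}
Let $\fre$ be homogeneous and $1<R\le\infty$. Then $(P_R)$ holds if and only if
\[
d\mu=\frac{1_\fre(x)\,dx}{2\pi a(x)|g(x+i0)|}+\sum_jw_j\delta_{\{E_j\}},
\]
where $g\in\cK_\fre$, the function $a$ is real, holomorphic in $\cE_R$ and positive a.e.\ on $\fre$, the points $E_j\in\bbR\setminus\fre$ accumulate only on $\fre$, and each $E_j\in\cE_R$ is a simple zero of $h=ag$ with $w_j=1/h'(E_j)$.
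\end{corollary}

\begin{corollary}\label{fingap}
Let $\fre$ be any union of $p$ disjoint nondegenerate compact intervals, and let $1<R\le\infty$. Let $r$ be the monic polynomial of degree $2p$ vanishing at the endpoints, with $\sqrt{r(z)}\sim z^p$ at infinity. Then $(P_R)$ holds if and only if
\[
d\mu=\frac{\sqrt{|r(x)|}}{|\fra(x)|}1_\fre(x)\,dx+\sum_jw_j\delta_{\{E_j\}},
\]
where $\fra$ is real and holomorphic in $\cE_R$ with sign $(-1)^{p-k}$ inside the $k$-th band from the left, the sum is finite, $E_j\in\bbR\setminus\fre$, and each $E_j\in\cE_R$ is a simple zero of $\fra$ with
\[
w_j=-2\pi\sqrt{r(E_j)}\big/\fra'(E_j)>0 .
\]
\end{corollary}

\begin{remark}
Counting sign changes, positivity of $w_j$ means that $\fra$ has an even number of zeros between $E_j$ and an adjacent band in the same component of $\cE_R\cap\bbR$, the band edge included. This is the odd interlacing of \cite{K1}. So \cite[Thm 3.2]{K1} holds for every finite gap set.
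\end{remark}

We pass between $(S_R)$ and $(P_R)$ through a third condition.
\begin{itemize}
\item[$(M_R)$] We have $\sigma_{ess}(\cJ)=\fre$, and there is a function $h$ such that $M:=M[m,h]$ belongs to $\cH(\cE_R)$ and $\real M(x+i0)=0$ a.e.\ on $\fre$.
\end{itemize}
For finite gap sets, $m+1/h$ is the continuation of $m$ to the second sheet. Thus $(M_R)$ takes the place of the criterion of \cite{K2} when no Riemann surface is available.

\begin{theorem}\label{SM}
$(S_R)$ and $(M_R)$ are equivalent, with the same function $h$.
\end{theorem}
\begin{proof}
$(M_R)\Rightarrow(S_R)$. We have $h=M_{22}\in\cH(\cE_R)$, and $h(x+i0)=i/(2\pi w(x))$ a.e.\ on $\fre$ by \eqref{imaginary}. Lemma~\ref{factor} gives $h=ag$ and $(S_a)$.

Let $\Sigma\ge0$ be the measure of $M$, and note that
\begin{equation}\label{hm}
-hm=1-M_{11}/m .
\end{equation}
At an atom $\lambda\in\cE_R$ of $\mu$ we have $-iy\,m(\lambda+iy)\to\mu(\{\lambda\})$. So \eqref{hm} shows that $h'(\lambda)$ exists and
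\[
\mu(\{\lambda\})h'(\lambda)=1-\Sigma_{11}(\{\lambda\})/\mu(\{\lambda\}).
\]
As $\Sigma$ is supported in $\fre$, this is $(S_c)$.

By \eqref{polt} and \eqref{hm}, at $\mu_s$-a.e.\ point of $\fre$ the function $-hm$ has a real vertical limit that is at most $1$. Also $(-1/g)/m\to f\ge0$ there, where $f\mu\le\tau_g$. The product of these two functions is $a$. Hence $a\le f$ holds $\mu_s$-a.e.\ on $\fre$, which gives $(S_b)$.

\smallskip
$(S_R)\Rightarrow(M_R)$. By $(S_a)$ and \eqref{imaginary}, $\real M(x+i0)=0$ a.e.\ on $\fre$. At a pole of $m$ in $\cE_R\setminus\fre$ both $h$ and $1+hm$ vanish, by $(S_c)$. So $M$ is holomorphic in $\cE_R\setminus\fre$. It remains to show that $M$ is positive at each $\lambda\in\fre$.

We first write $h=\tilde a\tilde g$ near $\lambda$, where $\tilde g$ is a Herglotz function and $\tilde a$ is real and holomorphic with a zero of even order $2l\ge0$ at $\lambda$. If $a$ has even order at $\lambda$, take $\tilde a=a$ and $\tilde g=g$. Otherwise $a$ changes sign at $\lambda$, so $\lambda$ is an endpoint of a component of $\bbR\setminus\fre$. Choose $t$ in that component so that $g$ has constant sign between $t$ and $\lambda$, and put
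\[
\tilde g(z)=g(z)\Big(\frac{z-\lambda}{z-t}\Big)^{\pm1},\qquad\tilde a(z)=a(z)\Big(\frac{z-\lambda}{z-t}\Big)^{\mp1}.
\]
For one choice of sign, the boundary argument between $t$ and $\lambda$ changes from $0$ to $\pi$ or from $\pi$ to $0$. Elsewhere it is unchanged. Then $\arg\tilde g$ is a bounded harmonic function in the upper half-plane with boundary values in $[0,\pi]$, so $\tilde g$ is Herglotz.

In both cases $\tilde a>0$ a.e.\ on $\fre$. Choose a small compact interval $I$ centred at $\lambda$ such that $\tilde a>0$ and $a\ne0$ on $I\setminus\{\lambda\}$. Let $\tilde\tau$ be the measure of the Herglotz function $-1/\tilde g$. We claim that
\begin{equation}\label{dominate}
\tilde a\,\mu\le\tilde\tau\quad\text{on }I .
\end{equation}
On $I\setminus\{\lambda\}$ we have $\tilde\tau=(\tilde a/a)\tau_g$, and the density of $\tau_g$ on $\fre$ is $1/(\pi|g|)$. So $(S_a)$ and $(S_b)$ give \eqref{dominate} for the continuous part of $\mu$. Let $x\in I$ be an atom of $\mu$ with $\tilde a(x)>0$. The identity $h\cdot(-1/\tilde g)=-\tilde a$ gives $h'(x)\tilde\tau(\{x\})=\tilde a(x)$. Hence $\tilde a(x)\mu(\{x\})\le\tilde\tau(\{x\})$ by $(S_c)$. This proves \eqref{dominate}.

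Let $\tilde m=\cC(\tilde a1_I\mu)$. By \eqref{dominate}, both $\tilde m$ and $-1/\tilde g-\tilde m$ have nonnegative imaginary part in the upper half-plane. By \eqref{positive}, $M[\tilde m,\tilde g]$ is a matrix Herglotz function. By \eqref{mult}, $s=\tilde am-\tilde m$ is real and holomorphic near $\lambda$. From \eqref{Mmh},
\[
\tilde aM=B\,M[\tilde m,\tilde g]\,B^T,\qquad B=\begin{pmatrix}1&-s\\0&\tilde a\end{pmatrix}.
\]
So $\tilde aM$, and with it $(z-\lambda)^{2l}M$, is positive at $\lambda$. If $l=0$ we are done.

Let $l\ge1$. At $z=\lambda+iy$ we have $\tilde g=O(1/y)$ and $m=O(1/y)$, so $h=O(y)$ and $hm=O(1)$. Therefore $-iyM(\lambda+iy)\to\diag(q,0)$. Here $q=0$ if $\lambda$ is not an atom of $\mu$, and otherwise
\[
q=\mu(\{\lambda\})\big(1-\mu(\{\lambda\})h'(\lambda)\big)\ge0 .
\]
Lemma~\ref{divide} completes the proof.
\end{proof}

Parts (i)--(iii) of Theorem~\ref{main} are proved in the next section. Part (iv) follows from Widom's criterion \cite[Thm 1.12]{Sim}: a measure with essential support $\fre$ is regular if the equilibrium measure of $\fre$ is absolutely continuous with respect to it. The criterion applies because the right half of $\cJ^\circ$ has positive density a.e.\ on $\fre$.

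\begin{proof}[Proof of Corollary~\ref{homog}]
A homogeneous set is Dirichlet-regular and of Parreau--Widom type, and such sets have absolutely continuous equilibrium measure \cite{SY,Chr}. So $(P_R)\Leftrightarrow(S_R)$, and we only have to show that $(S_R)$ forces $\mu_s(\fre)=0$.

The Herglotz function $-1/g$ is purely imaginary a.e.\ on the homogeneous set $\fre$, so its measure $\tau_g$ has no singular part on $\fre$ \cite[Cor 2.3]{PR}. Then $(S_b)$ gives $\mu_{sc}=0$. If $\lambda\in\fre$ were an atom, $(S_c)$ would give $\imag h(\lambda+iy)=O(y)$. The measure of $h\in\cH(\cE_R)$ has density $1/(2\pi^2w)$ on $\fre$, so we would get
\[
\Big(\int_\fre\frac{dx}{|x-\lambda|}\Big)^2\le\int_\fre w\,dx\int_\fre\frac{dx}{w(x)(x-\lambda)^2}<\infty .
\]
This contradicts homogeneity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fingap}]
In Corollary~\ref{homog} put $\fra=2\pi a\prod_j(z-x_j)$, so that $h=-\fra/(2\pi\sqrt r)$. Integrability of $w$ excludes zeros of $\fra$ inside the bands. There are finitely many $E_j$ because $\fra$ has finitely many zeros near $\fre$.

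Conversely, let $\fra$ be given. A closed gap contained in $\cE_R$ contains a zero of $\fra$ by the sign condition, and we take this zero as $x_j$. In any other gap take $x_j\notin\cE_R$. Then $a=\fra/(2\pi\prod_j(z-x_j))$ and the function $g$ of \eqref{g} are as in Corollary~\ref{homog}.
\end{proof}

\section{Matrix-valued problem}\label{sMatrix}

\subsection{The inverse problem}
Assume $(M_R)$. Then $w>0$ a.e.\ on $\fre$, so $\inf a_n>0$.

Call a bounded open set $W\supset\sigma(\cJ)$ \emph{admissible} if it is symmetric about $\bbR$, its boundary consists of finitely many disjoint smooth Jordan curves, and each of its components is of one of two kinds:
\begin{itemize}
\item its closure lies in $\cE_R$;
\item it is a disc centred at an eigenvalue outside $\cE_R$, whose closure contains no zero of $m$ and no other point of $\sigma(\cJ)$.
\end{itemize}
On and near discs of the second kind we define $h=-1/m$. By \eqref{Mmh}, $M=M[m,h]$ is holomorphic there. Note that the germ of $h$ near $\sigma(\cJ)$ does not depend on $W$.

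\begin{theorem}\label{inverse}
Assume $(M_R)$. There are $\cJ^\circ\in\cT_\fre$ and $n_0$ such that, for every admissible $W$ and all $n\ge n_0$,
\begin{equation}\label{key}
|a_n-a_n^\circ|+|b_{n+1}-b_{n+1}^\circ|\le K_W\max_{\partial W}|h|\,\|\Psi_n\|^2 .
\end{equation}
If $W=\{|z|<t\}$ with $t\ge1$, one can take $K_W=Kt^2$ with $K$ independent of $t$.
\end{theorem}
\begin{proof}
Define the matrix $V_n$ by $V_nX=X-h\det[\Psi_n,X]\,\Psi_n$, and put
\[
M_n=T_nMT_n^T=\Psi_n\odot(P_n+h\Psi_n).
\]
The matrix $V_n$ fixes $\Psi_n$ and sends $P_n+h\Psi_n$ to $P_n$. Hence $\det V_n=1$ and
\begin{equation}\label{V}
V_n=A_nV_{n-1}A_n^{-1},\qquad V_nM_nV_n^T=N_n,\qquad\|I-V_n\|=|h|\,\|\Psi_n\|^2 .
\end{equation}
By a \emph{solution at level $n$} we mean a real holomorphic function $Y:\overline\bbC\setminus\sigma(\cJ)\to SL_2(\bbC)$ such that $Y(\infty)$ is diagonal and $YV_n$ extends holomorphically across $\sigma(\cJ)$. This notion does not depend on $W$.

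For a function $f$ on $\partial W$, let $\Pi f$ be the boundary value from outside $W$ of $\frac1{2\pi i}\oint_{\partial W}\frac{f(\zeta)}{z-\zeta}d\zeta$. This projection is bounded on the H\"older space $C^{1/2}(\partial W)$ and on $L^2(\partial W)$, and has $L^2$ norm $1$ for a circle. It fixes functions that are holomorphic outside $W$ and vanish at infinity. Its kernel in $C^{1/2}$ consists of the functions that extend holomorphically to $W$.

\smallskip
\emph{Step 1: a solution at one level.} Fix an admissible $W$. By Lemma~\ref{growth}(a), $V_n\to I$ uniformly near $\partial W$, and hence in $C^{1/2}(\partial W)$. So for some large $n=n_0$ the equation
\begin{equation}\label{sie}
c=\Pi\big((I+c)(I-V_n)\big)
\end{equation}
has a unique solution $c\in C^{1/2}(\partial W)$, by the contraction principle. By uniqueness $c$ is real. The function $Y=I+c$ extends holomorphically to the exterior of $W$, with $Y(\infty)=I$. Equation \eqref{sie} says that $\Pi(YV_n)=0$, so $YV_n$ extends to a holomorphic function $D$ in $W$.

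Set $Y=DV_n^{-1}$ in $W\setminus\sigma(\cJ)$. By Morera's theorem $Y$ is holomorphic across $\partial W$. Since $\det Y=\det D$ in $W$, the function $\det Y$ extends to a bounded entire function, and so equals $1$. Thus $Y$ is a solution at level $n_0$.

\smallskip
\emph{Step 2: construction of $\cJ^\circ$.} Let $F=YN_{n_0}Y^T$. This function is holomorphic off $\sigma(\cJ)$, with $\det F=-1/4$ and $F(\infty)=\Theta$. In $W$, by \eqref{V},
\[
F=(DT_{n_0})\,M\,(DT_{n_0})^T,
\]
and $DT_{n_0}$ is real and holomorphic. So $F$ is holomorphic at the eigenvalues of $\cJ$ off $\fre$, is positive at each point of $\fre$, and is purely imaginary a.e.\ on $\fre$. Lemma~\ref{recognize} gives $\cJ^\circ\in\cT_\fre$ and $L$ such that $Y_{n_0}:=LY$ satisfies $Y_{n_0}N_{n_0}Y_{n_0}^T=M_{n_0}^\circ$.

\smallskip
\emph{Step 3: solutions at all higher levels.} For $n>n_0$ put $Y_n=A_n^\circ Y_{n-1}A_n^{-1}$. By \eqref{Mcirc} and \eqref{V}, $Y_nV_n$ is holomorphic across $\sigma(\cJ)$, and
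\begin{equation}\label{conj}
M_n^\circ=Y_nN_nY_n^T=(Y_n\Psi_n)\odot(Y_nP_n).
\end{equation}
We must examine $Y_n$ at infinity. The vectors $Y_n\Psi_n$ and $Y_nP_n$ are propagated by $A_n^\circ$. By \eqref{conj} they come from solutions $\psi^+$ and $\psi^-$ for $\cJ^\circ$ that are $\ell^2$ at $+\infty$ and at $-\infty$, respectively. At $n=n_0$ they have the behaviour \eqref{asym}, since $Y_{n_0}(\infty)$ is diagonal. This behaviour persists for all $n\ge n_0$, because
\[
\psi^+_{k+1}/\psi^+_k\sim a_k^\circ/z,\qquad\psi^-_k/\psi^-_{k+1}\sim a_k^\circ/z\qquad(z\to\infty).
\]
It follows that
\[
Y_n=[z^nY_n\Psi_n,\ z^{-n}Y_nP_n]\,[z^n\Psi_n,\ z^{-n}P_n]^{-1}
\]
has a limit $L_n=\diag(t_n,t_n^{-1})$ at infinity. So $Y_n$ is a solution at level $n$.

\smallskip
\emph{Step 4: the estimate.} Let $W$ now be any admissible set, and let $\eta_n$ be the maximum in \eqref{key}. Write
\[
L_n^{-1}Y_n=I+c=I+c_1z^{-1}+c_2z^{-2}+\cdots .
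\]
Then $c$ satisfies \eqref{sie} on $\partial W$. The left side of \eqref{key} is bounded, so we may assume $\|\Pi\|\eta_n\le1/2$, where $\|\Pi\|$ is the $L^2$ norm. With normalized arc length and the Hilbert--Schmidt norm, \eqref{sie} gives $\|c\|_{L^2}\le3\|\Pi\|\eta_n$. Since $c_j=\frac1{2\pi i}\oint_{\partial W}c(z)z^{j-1}dz$,
\[
\theta_n:=\|c_1\|+\|c_1\|^2+\|c_2\|\le K_W\eta_n,
\]
with $K_W=Kt^2$ for a disc of radius $t\ge1$.

By \eqref{conj}, $L_n^{-1}M_n^\circ L_n^{-1}=(I+c)N_n(I+c)^T$. Compare the coefficients of $z^{-1}$ and $z^{-2}$, using \eqref{N}. This yields
\[
|t_n^{-2}-1|+|t_n^{-2}b_{n+1}^\circ-b_{n+1}|+|(a_n^\circ)^2-a_n^2|\le K\theta_n,
\]
where $K$ depends only on $\|\cJ\|$. As $b^\circ$ is bounded and $\inf a_n>0$, \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
By Theorem~\ref{SM}, $(M_R)$ holds. Choose $r<R$ such that $\fre\subset\cE_r$ and the level set $\{G=\log r\}$ contains no eigenvalue and no critical point of $G$. Let $W$ be the union of $\cE_r$ and of small discs about the finitely many eigenvalues outside it. Then $W$ is admissible and $G\ge\log r$ on $\partial W$. By \eqref{key} and Lemma~\ref{growth}(a), $\limsup d_n^{1/2n}\le1/r$. The operator $\cJ^\circ$ does not depend on $r$, so we may let $r\uparrow R$.
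\end{proof}

\subsection{The direct problem}
For $\cJ^\circ\in\cT_\fre$ write $M_0^\circ=M[m_0^\circ,h^\circ]=\Psi_0^\circ\odot X^\circ$, where $X^\circ=P_0+h^\circ\Psi_0^\circ$.

\begin{lemma}\label{direct}
Let $\cJ^\circ\in\cT_\fre$. Suppose that $\sum_nd_n\|T_n\|\,\|T_{n-1}^\circ\|$ converges locally uniformly in a symmetric open set $U\supset\fre$. Then $B=\lim T_n^{-1}T_n^\circ$ is real and holomorphic in $U$, with $\det B=1$, and there are functions $u,h$ such that
\begin{equation}\label{B}
B\Psi_0^\circ=u\Psi_0,\qquad uBX^\circ=P_0+h\Psi_0,\qquad BM_0^\circ B^T=M[m,h]
\end{equation}
on $U\setminus\bbR$. If $U\supset\{|z|\le t\}$ with $t>\max(\|\cJ\|,\|\cJ^\circ\|)$, then $u$ extends holomorphically to $\{|z|\ge t\}\cup\{\infty\}$.
\end{lemma}
\begin{proof}
The hypothesis gives $d_n\to0$, so $\inf a_n>0$ and $\|A_n-A_n^\circ\|\le K(1+|z|)d_n$. Hence the telescoping series
\begin{equation}\label{series}
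B=I+\sum_{n\ge1}T_n^{-1}(A_n^\circ-A_n)T_{n-1}^\circ
\end{equation}
converges locally uniformly in $U$.

Let $\cJ^{[n]}$ have the first $n$ pairs of coefficients of $\cJ$, followed by those of $\cJ^\circ$. By \eqref{PPsi}, the vector $T_n^{-1}T_n^\circ\Psi_0^\circ=T_n^{-1}\Psi_n^\circ$ is a multiple of $(m^{[n]},-1)^T$, where $m^{[n]}$ is the $m$-function of $\cJ^{[n]}$. Since $\cJ^{[n]}\to\cJ$ in norm, $B\Psi_0^\circ=u\Psi_0$ for some $u$. Then $\det[\Psi_0,uBX^\circ]=1$, which gives the other two identities.

Finally, $u=\det[B\Psi_0^\circ,P_0]=\lim\det[\Psi_n^\circ,P_n]$. By \eqref{asym}, each $\det[\Psi_n^\circ,P_n]$ is holomorphic on $\{|z|\ge t\}\cup\{\infty\}$. The convergence is uniform on $|z|=t$, and therefore in the exterior as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
By Weyl's theorem $\sigma_{ess}(\cJ)=\fre$. If $\cJ^\circ$ is regular, so is $\cJ$, and Lemma~\ref{growth}(b) shows that Lemma~\ref{direct} applies with $U=\cE_R$. If $R=\infty$, the bound $\|A_n\|+\|A_n^\circ\|\le K(1+|z|)$ already suffices. In both cases $M[m,h]=BM_0^\circ B^T$ lies in $\cH(\cE_R)$ and is purely imaginary a.e.\ on $\fre$. This is $(M_R)$, and Theorem~\ref{SM} gives $(S_R)$.
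\end{proof}

\subsection{Regularity is necessary}

\begin{lemma}\label{rigid}
For each $\cJ^\circ\in\cT_\fre$ there is $R_0<\infty$ with the following property. If $\hat\cJ\in\cT_\fre$ and $\limsup(|\hat a_n-a_n^\circ|+|\hat b_n-b_n^\circ|)^{1/2n}\le1/R_0$, then $\hat\cJ$ and $\cJ^\circ$ have the same right half.
\end{lemma}
\begin{proof}
Fix $t>\max_{x\in\fre}|x|$. For large $n$, the one-step matrices of both operators are bounded on $U=\{|z|<t+1\}$ by a constant depending only on $\cJ^\circ$ and $t$. So for large $R_0$, Lemma~\ref{direct} applies in $U$ to the right half of $\hat\cJ$. It also applies with the two operators interchanged, which replaces $B,u$ by $B^{-1},1/u$. Thus $u$ and $1/u$ are both holomorphic on $\{|z|\ge t\}\cup\{\infty\}$.

Write the Weyl matrix of $\hat\cJ$ at $0$ as $M[\hat m_0,\hat h]=\hat\Psi_0\odot\hat X$. By \eqref{imaginary}, the function $h$ in \eqref{B} has the same boundary values on $\fre$ as $\hat h$. By the Luzin--Privalov theorem $h=\hat h$, and so
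\[
B=[u\hat\Psi_0,\ u^{-1}\hat X]\,[\Psi_0^\circ,\ X^\circ]^{-1}.
\]
The right side is holomorphic for $|z|\ge t$ and has a diagonal limit at infinity. Hence $B$ is a constant diagonal matrix, and $\hat m_0$ is a constant multiple of $m_0^\circ$. Both behave like $-1/z$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
One always has $\limsup(a_1^\circ\cdots a_n^\circ)^{1/n}\le\capa\fre$ \cite[Cor 1.2]{Sim}. As $\cJ^\circ$ is not regular, we can choose $\gamma$ with
\[
\gamma_0:=\liminf(a_1^\circ\cdots a_n^\circ)^{1/n}<\gamma<\capa\fre .
\]
Let $\cJ=(a_n^\circ,b_n^\circ+R^{-2n})_{n=1}^\infty$, so that $\|\cJ\|\le\Lambda:=\|\cJ^\circ\|+1$. Take $R\ge R_0$ so large that $\{|z|\le\gamma R\}\subset\cE_R$ and $\gamma R-\Lambda>\gamma_0R$.

Suppose that $(S_R)$ holds. By the proof of (i) and Lemma~\ref{rigid}, the operator given by Theorem~\ref{inverse} has the same right half as $\cJ^\circ$. Apply \eqref{key} on the disc of radius $\gamma R$, and estimate $\Psi_n$ by \eqref{PPsi} and $|m_j(z)|\le1/(|z|-\Lambda)$. We get
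\[
R^{-2n-2}\le K(a_1^\circ\cdots a_n^\circ)^2(\gamma R-\Lambda)^{-2n}\qquad(n\ge n_0).
\]
This forces $\gamma R-\Lambda\le\gamma_0R$, a contradiction.
\end{proof}

\section{Geronimo--Baxter theorems}\label{sGB}

When $R=\infty$ the function $a$ is entire. We now relate its growth to the decay of $d_n$; the name for results of this kind is taken from \cite{K1}. By Lemma~\ref{rigid}, the sequence $(d_n)_{n\ge1}$ is determined by $\cJ$. The function $h$ is determined by $w$. Since $a\sim-zh$ at infinity, the growth of $a$ does not depend on the factorization $h=ag$.

\subsection{Finite range perturbations}

\begin{theorem}\label{finite}
Let $\fre$ be any essentially closed compact set, and let $s\ge0$. Then $\cJ^{(s)}$ is the right half of an element of $\cT_\fre$ if and only if $(S_\infty)$ holds with $a$ a polynomial of degree at most $2s$.
\end{theorem}
\begin{remark}
For finite gap sets the description of these measures is due to Kozhan \cite{K1,K3}.
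\end{remark}
\begin{proof}
The set $\cT_\fre$ is shift invariant, so either condition implies $(M_\infty)$. Then
\[
M_s=T_sMT_s^T=N_s+h\Psi_s\Psi_s^T=M[m_s,h_s],\qquad h_s:=(M_s)_{22},
\]
belongs to $\cH(\bbC)$ and is purely imaginary a.e.\ on $\fre$.

If $\deg a\le2s$, then $h=O(z^{2s-1})$. By \eqref{asym}, $M_s(\infty)=\Theta$ and $(M_s)_{11}\sim-1/z$. Lemma~\ref{recognize} gives $M_s=M_0^\circ$ for some $\cJ^\circ\in\cT_\fre$, and so $m_s=m_0^\circ$.

Conversely, let $m_s=m_0^\circ$. By \eqref{imaginary}, $h_s$ and $h^\circ$ have the same boundary values on $\fre$, so $h_s=h^\circ=O(1/z)$. By \eqref{asym}, $h=O(z^{2s-1})$, that is, $a=O(z^{2s})$.
\end{proof}

\subsection{Super-exponential perturbations}

\begin{theorem}\label{type}
Let $\cJ$ be regular and satisfy $(P_\infty)$. For $\rho>0$ put
\[
\sigma_\rho=\limsup_{t\to\infty}t^{-\rho}\log\max_{|z|=t}|a(z)|\in[0,\infty].
\]
Then
\begin{equation}\label{typeformula}
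\limsup_{n\to\infty}2n\,d_n^{\rho/2n}=e\rho\,\sigma_\rho\,(\capa\fre)^\rho .
\end{equation}
In particular,
\begin{equation}\label{order}
\limsup_{n\to\infty}\frac{n\log n}{\log(1/d_n)}=\frac12\cdot(\text{order of }a).
\end{equation}
\end{theorem}
\begin{remark}
For one interval, the factor $\frac12$ in \eqref{order} goes back to \cite{Ger}. For period $p$, \cite[Thm 5.3]{K1} has $\frac1{2p}$ in its place, which disagrees with \eqref{order} when $p>1$. The proof there equates the decay rates of the scalar and of the block coefficients. But the $n$-th block involves scalar indices near $pn$, and this cancels the factor $p$.
\end{remark}
\begin{proof}
Write $\kappa=\capa\fre$ and fix $\veps>0$. Apply Lemma~\ref{growth}(b) on a large circle, and the maximum principle to $z^{-n}T_n$ outside it. We get $\|T_n(z)\|\le K(e^\veps|z|/\kappa)^n$ for all $n$ and all large $|z|$, and likewise for $T_n^\circ$. In \eqref{B}, $u$ and $X^\circ$ are bounded at infinity, and $-h$ is the second component of $uBX^\circ$. So \eqref{series} gives, for large $|z|$,
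\[
|a(z)|\le K|z|\,\|B(z)\|\le K|z|\Big(1+\sum_{n\ge1}d_n(e^\veps|z|/\kappa)^{2n}\Big).
\]
The $\rho$-type of an entire function $\sum f_kz^k$ is $(e\rho)^{-1}\limsup k|f_k|^{\rho/k}$ \cite[Ch.~2]{Boas}. Letting $\veps\to0$, we obtain $\ge$ in \eqref{typeformula}.

For the other inequality assume $\sigma_\rho<\infty$. By \eqref{key} on discs and Lemma~\ref{growth}(a),
\[
|a_n-a_n^\circ|+|b_{n+1}-b_{n+1}^\circ|\le Ke^{(\sigma_\rho+\veps)t^\rho}(e^\veps\kappa/t)^{2n}
\]
for $n\ge n_0$ and all large $t$, with $K$ independent of both. For $t^\rho=2n/(\rho(\sigma_\rho+\veps))$ the right side equals
\[
K\left(\frac{e\rho(\sigma_\rho+\veps)(e^\veps\kappa)^\rho}{2n}\right)^{2n/\rho}.
\]
The shift of the index in $b$ does not affect the upper limit, so \eqref{typeformula} follows. To get \eqref{order}, take the infimum of those $\rho$ for which the two sides of \eqref{typeformula} are finite.
\end{proof}

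\section{Inverse resonance problem: uniqueness}\label{sRes}

Let $\fre$ be homogeneous and let $\cJ$ satisfy $(P_\infty)$. Its \emph{singularities} are the zeros of $a$ together with the points $x_j$ of \eqref{g}, counted with multiplicity. The singularities that are not eigenvalues are its \emph{resonances}. For a finite gap set the singularities are the zeros of $\fra$, as in \cite{K1}.

This does not depend on the factorization. If $ag=\hat a\hat g$, then the meromorphic function $a/\hat a$ is positive a.e.\ on $\fre$ and negative between $x_j$ and $\hat x_j$. It changes sign only finitely often on $[\alpha,\beta]$, so the set $Z=\{j:x_j\ne\hat x_j\}$ is finite. Hence the two entire functions
\begin{equation}\label{two}
a(z)\prod_{j\in Z}(z-x_j),\qquad\hat a(z)\prod_{j\in Z}(z-\hat x_j)
\end{equation}
coincide.

\begin{theorem}\label{resonance}
Let $\fre$ be homogeneous. For $\theta\ge0$ let $\mathfrak R_\theta$ be the class of $\cJ$ such that $\limsup n\,d_n^{1/2n}\le\theta$ for some $\cJ^\circ\in\cT_\fre$.
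\begin{itemize}
\item[(a)] Two operators in $\mathfrak R_0$ with the same eigenvalues and resonances are equal.
\item[(b)] For every $\theta>0$ and every $\cJ\in\mathfrak R_0$, a continuum of operators in $\mathfrak R_\theta$ have the same eigenvalues and resonances as $\cJ$.
\end{itemize}
\end{theorem}
\begin{remark}
The class $\mathfrak R_0$ contains all perturbations with $d_n\le Ce^{-\eta n\log n}$ for some $\eta>2$, whatever the number of gaps. Uniqueness in \cite[Thm 6.4]{K1} requires $\eta>2p$.
\end{remark}
\begin{proof}
(a) Let $h=ag$ and $\hat h=\hat a\hat g$ correspond to the two operators. The closed gaps are disjoint, and all but finitely many of them contain no zero of $a\hat a$. So $Z=\{j:x_j\ne\hat x_j\}$ is finite, and the functions \eqref{two} have the same zeros. By Theorem~\ref{type} with $\rho=1$, both are of exponential type zero.

By Hadamard's theorem their ratio is $Ce^{\gamma z}$. A nonzero function of exponential type zero has indicator zero \cite[Ch.~5]{Boas}, so it cannot decay exponentially along a ray. Hence $\gamma=0$, and $\hat h$ is a constant multiple of $h$. By Corollary~\ref{homog} the two spectral measures are proportional, and therefore equal.

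(b) For $\gamma\in\bbR$ let $d\mu_\gamma=C_\gamma^{-1}e^{-\gamma x}d\mu$, normalized to have mass one. These measures are distinct. Each satisfies $(S_\infty)$ with the same $g$ and with $C_\gamma e^{\gamma z}a(z)$ in place of $a$. So the eigenvalues and resonances do not depend on $\gamma$. By Theorems~\ref{main} and~\ref{type}, the corresponding operator lies in $\mathfrak R_\theta$ whenever $e|\gamma|\capa\fre\le2\theta$.
\end{proof}

\end{document}
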